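\documentclass{amsart}
\usepackage{amssymb}

\title[Weil classes and the Hodge standard conjecture]{The sign of a Weil class and the Hodge standard conjecture for simple abelian varieties of prime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand\bC{\mathbf C}
\newcommand\bF{\mathbf F}
\newcommand\bQ{\mathbf Q}
\newcommand\bR{\mathbf R}
\newcommand\bZ{\mathbf Z}
\newcommand\cY{\mathcal Y}
\newcommand\Fbar{\overline{\mathbf F}_p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}
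\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We give a short proof of Koshikawa's theorem on the numerical Hodge standard conjecture for $A\times A$ and $A\times E$. The Hodge index theorem for the square of a supersingular elliptic curve replaces the computation of $p$-adic periods.
\end{abstract}

\maketitle

\section{Introduction}
Koshikawa \cite{Kos} obtained the cases $A\times A$ and $A\times E$ of the following theorem from Ancona's theorem on rank 2 motives \cite[8.1]{Anc}. The latter rests on an explicit determination of $p$-adic periods \cite[Sections 9--13]{Anc}. This paper gives a direct proof, which computes no period and uses no motives.

\begin{thm}\label{main}
Let $A$ be a simple abelian variety and $E$ an elliptic curve over a field $k$. Suppose that
\begin{itemize}
\item the dimension of $A$ is prime, or
\item $A$ specializes to an absolutely simple, almost ordinary\footnote{That is, the slope $1/2$ occurs twice and all other slopes are $0$ or $1$.} abelian variety over a finite field.
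\end{itemize}
Then every $A^m\times E^n$ satisfies the numerical Hodge standard conjecture, for every polarization.
\end{thm}

The same proof gives

\begin{cor}\label{homnum}
For infinitely many $\ell$, numerically trivial cycles on $A^m\times E^n$ have zero $\ell$-adic class.
\end{cor}

Over finite fields there is a more general statement. Let $A$ be absolutely simple of dimension $g$ over $\bF_q$. Its \emph{angle rank} is the rank of the multiplicative group generated by the numbers $\alpha^2/q$, where $\alpha$ runs over the Frobenius eigenvalues on $H^1$.

\begin{thm}\label{general}
Suppose that the angle rank is $g$, or that $g$ is odd and the angle rank is $g-1$. Then the conclusion of Theorem \ref{main} holds for $A$ and any elliptic curve $E$.
\end{thm}

\begin{rem}
Ancona and Marmora \cite{AM} generalized Ancona's theorem by reducing to tensor generators and computing Lubin--Tate periods. Agugliaro \cite{Agu} combined their result with a comparison of real fiber functors to treat all powers of a simple abelian variety of prime dimension over $\Fbar$. More recently, OpenAI \cite{OAI} released a proof of the Hodge conjecture for CM abelian varieties. By \cite{Mil02}, this gives the Hodge standard conjecture for all abelian varieties; see \cite{Mil26}. We use none of these results.
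\end{rem}

\begin{rem}
In \cite{Kos}, Theorem \ref{main} is treated as an immediate consequence of the statement over finite fields. However, simplicity cannot be tested on specializations, as noted in \cite{Agu}. Moreover, $E$ may have bad reduction at the given specialization of $A$. Section \ref{fields} deals with these two points and is not needed for finite $k$.
\end{rem}

Sections \ref{criterion} and \ref{weights} reduce the problem to the sign of $w^2$, where $w$ is an algebraic Weil class on some abelian variety $Y$. If the Weil classes are Hodge classes on a CM lift of $Y$, this sign follows formally from the comparison theorems and Hilbert reciprocity. We reach that case by repeatedly multiplying $Y$ by the square of a supersingular elliptic curve. By the Hodge index theorem, each step reverses the sign. This is carried out in Section \ref{weil}.

The use of a CM lift together with Hilbert reciprocity is due to Ancona. Multiplying by CM elliptic curves to reach Weil type appears in \cite[Proposition 1.10]{Mil22}, and Broe \cite{Bro} uses it, with supersingular reduction, to construct cycles on abelian fourfolds. Our observation is that this device also determines the sign, with no need for algebraic cycles on the lift.

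\section{A criterion for the Hodge standard conjecture}\label{criterion}
Let $X$ be an abelian variety of dimension $d$ with an ample class $L$.

\begin{conj}[The numerical Hodge standard conjecture]
Let $\alpha$ be a nonzero $\bQ$-cycle of codimension $r\le d/2$ modulo numerical equivalence, with $\alpha L^{d-2r+1}=0$. Then $(-1)^r\alpha^2L^{d-2r}>0$.
\end{conj}

It suffices to prove this over the algebraic closure. In characteristic zero, the conjecture and Corollary \ref{homnum} are classical consequences of Hodge theory \cite{Kle}. So we assume that the characteristic is $p>0$, and we take cycles, endomorphisms and cohomology over an algebraically closed field.

For a prime $\ell\ne p$, fix isomorphisms $\bQ_\ell(1)\cong\bQ_\ell$ and $\overline{\bQ}_\ell\cong\bC$, and put $V=H^1(X,\bC)$. Give $V$ the symplectic form $\psi(u,v)=d\,(uvL^{d-1})/(L^d)$, so that $L=\sum e_i\wedge f_i$ in any symplectic basis. Write $\langle-,-\rangle$ for the form $\psi^{\otimes n}$ on $V^{\otimes n}$.

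Let $T^n(X)$ be the $\bQ$-space of elements of $V^{\otimes n}\subset H^n(X^n,\bC)$ that are classes of $\bQ$-cycles. It is zero for odd $n$. These spaces are stable under tensor products. They are also stable under permutations, contractions by $\psi$, and the action of $\End^0(X)=\End(X)\otimes\bQ$ on any one factor, since correspondences induce these operations. In particular, $\langle-,-\rangle$ is $\bQ$-valued on $T^n(X)$. The space $T^2(X)$ contains
\[
\theta=\sum(e_i\otimes f_i-f_i\otimes e_i)=(p_1+p_2)^*L-p_1^*L-p_2^*L.
\]
Call $X$ \emph{positive} if, for infinitely many $\ell$, the form $\langle-,-\rangle$ is positive definite on every $T^n(X)$.

\begin{lem}\label{positive}
\leavevmode
\begin{enumerate}
\item Positivity does not depend on $L$, and it passes to isogeny factors of powers of $X$.
\item If a specialization of $X$ is positive, then so is $X$.
\item If $X$ is positive, it satisfies the conjecture, and numerical and $\ell$-adic homological equivalence agree on $X$ for infinitely many $\ell$.
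\end{enumerate}
\end{lem}

\begin{proof}
(1) Another polarization gives a form $\psi(u,bv)$, where $b\in\End^0(X)$ is Rosati-symmetric with positive eigenvalues \cite[\S21]{Mum}. Write $b=a^2$ with $a\in\bR[b]$. The automorphism $a^{\otimes n}$ of $T^n(X)\otimes\bR$ carries one form to the other. For product polarizations, $T^n(X^m)$ is an orthogonal sum of copies of $T^n(X)$, and $T^n(X')$ embeds isometrically in $T^n(X'\times X'')$.

(2) Specialization of cycles embeds $T^n(X)$ isometrically in $T^n$ of the special fiber.

(3) The primitive part of $H^{2r}(X,\bC)=\bigwedge^{2r}V$ is irreducible under $\Sp(V)$. So the invariant forms $(-1)^r\alpha\alpha'L^{d-2r}$ and $\langle\tilde\alpha,\tilde\alpha'\rangle$ are proportional on it, where $\tilde\alpha\in V^{\otimes2r}$ is the antisymmetrization of $\alpha$. Both are positive at $\alpha=e_1\cdots e_{2r}$, $\alpha'=f_1\cdots f_{2r}$. Moreover,
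\[
\tilde\alpha=\sum_{I\subset\{1,\dots,2r\}}(-1)^{\#I}\Bigl(\sum_{i\in I}p_i\Bigr)^*\alpha
\]
is algebraic if $\alpha$ is. Hence $(-1)^r\alpha^2L^{d-2r}>0$ for every nonzero primitive algebraic cohomology class $\alpha$.

The Lefschetz decomposition of an abelian variety is given by algebraic correspondences \cite[2A11]{Kle}. So the primitive components of a numerically trivial class are algebraic and numerically trivial, hence zero. Both assertions follow.
\end{proof}

\section{Weights of algebraic classes}\label{weights}
Let $X$ be defined over $\Fbar$. Choose a model over a field $\bF_q$ over which all endomorphisms are defined, and let $\pi$ be its Frobenius. By Tate's theorem \cite{Tat66}, $\pi$ is semisimple on $V$, with commutant $\End^0(X)\otimes\bC$. The same is true of its powers, so no ratio of distinct eigenvalues is a root of unity.

There is a CM algebra $B\subset\End^0(X)$ of degree $2d$ on which the Rosati involution $\dagger$ is complex conjugation. It can be chosen to contain a given $\dagger$-stable imaginary quadratic field $F$. Indeed, $\pi$ and $F$ are diagonal in some symplectic basis. So $\End^0(X)\otimes\bC$ has an element $b=-b^\dagger$ that commutes with $F$ and has $2d$ distinct eigenvalues. By Zariski density, so does $\End^0(X)$. Then $B=\bQ[b]$ is its own commutant, and it is CM because $\dagger$ is positive.

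Put $\Sigma=\Hom(B,\bC)$. Choose a basis $(e_\sigma)_{\sigma\in\Sigma}$ of $B$-eigenvectors in $V$ with $\psi(e_\sigma,e_{\bar\sigma})=\pm1$; all other pairings vanish. Define an antilinear map $j$ on $V$, and hence on $V^{\otimes n}$, by
\[
je_\sigma=\pm e_{\bar\sigma},\qquad\psi(e_\sigma,je_\sigma)=1.
\]
The \emph{monomials} $e_{\sigma_1}\otimes\dots\otimes e_{\sigma_n}$ are orthonormal for the hermitian form $\langle x,jy\rangle$. The \emph{weight} of such a monomial is the element $\sum\sigma_i$ of the Galois module
\[
\Lambda=\bZ^\Sigma/(\sigma+\bar\sigma:\sigma\in\Sigma)\cong\bZ^d.
\]
(Compare the enriched eigenvalues of \cite{Agu}.) Following Clozel \cite{Clo}, we take $\ell$ whose Frobenius in the Galois closure of $B$ is complex conjugation. There are infinitely many such $\ell$.

\begin{lem}\label{character}
The map $T^n(X)\otimes\bC\to V^{\otimes n}$ is injective. There are a Galois-stable subgroup $R\subset\Lambda$ and a homomorphism $c\colon R\to\bR^\times$ such that:
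\begin{enumerate}
\item $T^n(X)\otimes\bC$ is spanned by the monomials with weight in $R$;
\item complex conjugation on $T^n(X)\otimes\bC$ sends a monomial $x$ of weight $\chi$ to $\bar x=c(\chi)jx$;
\item $R$ contains the subgroup $R_0$ generated by the $\sigma-\tau$ with $\sigma(\pi)=\tau(\pi)$, and $c>0$ on $R_0$.
\end{enumerate}
In particular, $X$ is positive if $c>0$ for each of our primes $\ell$.
\end{lem}

\begin{proof}
The $\bC$-span of $T^n(X)$ is stable under $(B\otimes\bC)^{\otimes n}$, so it is spanned by monomials. Call these monomials algebraic. Some automorphism of $\overline{\bQ}_\ell/\bQ_\ell$ sends every $\sigma$ to $\bar\sigma$, and it fixes $T^n(X)$. So if $x$ lies in the span, then $jx$ does too. Thus $\langle-,-\rangle$ is nondegenerate on the span. As it is rational on $T^n(X)$, injectivity follows.

The action of $\Aut(\bC)$ on $T^n(X)\otimes\bC$ commutes with $B^{\otimes n}$. It therefore permutes the lines of algebraic monomials as it permutes their indices. In particular $\bar x=c(x)jx$, where $c(x)=\langle x,\bar x\rangle$ is real and nonzero. This number is invariant under permutations and multiplicative under tensor products.

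Since $\theta=\sum_\sigma e_\sigma\otimes je_\sigma$ satisfies $\bar\theta=\theta=j\theta$, each $e_\sigma\otimes e_{\bar\sigma}$ is algebraic with $c=1$. By contraction, $x$ is algebraic if and only if $x\otimes e_\sigma\otimes e_{\bar\sigma}$ is. Hence algebraicity and $c$ depend only on the weight. This gives $R$, (1) and (2).

If $\sigma(\pi)=\tau(\pi)$, Tate's theorem gives $e_\sigma\otimes e_{\bar\tau}=(f\otimes1)\theta$ for some $f\in\End^0(X)\otimes\bC$. For nonzero $f\in\End^0(X)$, we have $\langle(f\otimes1)\theta,(f\otimes1)\theta\rangle=\Tr(f^\dagger f)>0$. This gives (3).
\end{proof}

Consider the Galois-equivariant homomorphism
\[
\beta\colon\Lambda\to\overline{\bQ}^\times\otimes\bQ,\qquad\sigma\mapsto\sigma(\pi)^2/q.
\]
The rank of its image is the angle rank. Every cycle is defined over a finite field, so $R\subset\ker\beta$.

For an elliptic curve $E$, we have $\Lambda=\bZ\chi_E$, where $\chi_E$ is either element of $\Sigma$. Here $R=R_0$, which is zero if $E$ is ordinary and $2\bZ\chi_E$ if $E$ is supersingular.

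\begin{cor}[cf.\ \cite{Spi}]\label{elliptic}
A product of elliptic curves over $\Fbar$ is positive.
\end{cor}

\begin{proof}
We may assume that the factors are pairwise non-isogenous. Then at most one is supersingular, and the ordinary ones have distinct CM fields. For the ordinary factors, the $\beta(\chi_E)$ are nonzero eigenvectors for distinct Galois characters, so they are independent. Hence $R=R_0$.
\end{proof}

Now let $X=A\times E$ with $\dim A=g$. Take a product polarization and $B=B_A\times B_E$, so that $\Lambda=\Lambda_A\oplus\bZ\chi_E$. For an imaginary quadratic field $F\subset B_A$, let $\chi_F\in\Lambda_A$ be the sum of the $g$ elements of $\Hom(B_A,\bC)$ that extend a fixed embedding of $F$.

Suppose that $A$ is simple. Then $B_A$ is a field, and \emph{every Galois-stable line in $\Lambda_A\otimes\bQ$ is spanned by some $\chi_F$}. Indeed, the Galois group acts on the line by signs and permutes the embeddings transitively. So the line has a generator with all coordinates $\pm1$. Its stabilizer has index two and defines $F$.

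We consider three conditions on such an $A$, with Frobenius $\pi_A$:
\begin{enumerate}
\item[(a)] the angle rank is $g$;
\item[(b)] $g$ is odd and the angle rank is $g-1$;
\item[(c)] $g$ is odd and $\bQ(\pi_A)$ is imaginary quadratic.
\end{enumerate}

\begin{lem}[Lenstra--Zarhin \cite{LZ}, Tankeev \cite{Tan}]\label{abc}
If $A$ is simple, and is almost ordinary or of prime dimension, then \textup{(a)}, \textup{(b)} or \textup{(c)} holds.
\end{lem}

\begin{proof}
Let $A$ be almost ordinary, and let $v$ be a $p$-adic valuation with $v(q)=1$. The linear form $v\circ\beta$ vanishes on one basis element of $\Lambda_A$ and is $\pm1$ on the others. Among its Galois conjugates are $g$ forms whose matrix modulo $2$ has zeros on the diagonal and ones elsewhere. This matrix has rank $g$ for even $g$, and $g-1$ for odd $g$.

Let $g$ be prime. As $A$ is not supersingular, $\bQ(\pi_A)$ is a CM field, of degree $2$ or $2g$. Degree $2$ gives (c) unless $g=2$. In that case $\End^0(A)$ would be a quaternion division algebra over $\bQ(\pi_A)$. The formula for its local invariants \cite[Th\'eor\`eme 1]{Tat71} would then force all slopes to be $1/2$, a contradiction.

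In degree $2g$, the kernel of $\beta$ on $\Lambda_A$ contains no $\sigma-\tau$ with $\sigma\ne\tau$. If $g=2$, every $\chi_F$ has this form, so the kernel is zero. If $g$ is odd, an element $\gamma$ of order $g$ in the Galois group permutes the $g$ conjugate pairs cyclically. So $\Lambda_A\otimes\bQ\cong\bQ\oplus\bQ(\zeta_g)$ as a $\bQ[\gamma]$-module. A kernel of rank at least $2$ would span a space containing the second summand, and so would contain $\gamma\sigma-\sigma$.
\end{proof}

\begin{lem}\label{relations}
Let $A$ be simple and satisfy \textup{(a)}, \textup{(b)} or \textup{(c)}. Then either $R=R_0$, or
\[
NR\subset R_0+\bZ\chi_F+\bZ\chi_E
\]
for some odd integer $N$ and some imaginary quadratic field $F\subset B_A$.
\end{lem}

\begin{proof}
In case (c), take $F=\bQ(\pi_A)$ and $N=g$: each embedding $\sigma$ of $B_A$ satisfies $g\sigma\equiv\pm\chi_F$ modulo $R_0$.

In case (a), $R$ has rank at most one. In case (b), $R\cap\Lambda_A$ has rank at most one, so $R\otimes\bQ$ is a sum of stable lines by semisimplicity. Also, in case (b) the field $B_A$ has at most one quadratic subfield, since $4\nmid2g$. In both cases, the projection of $R$ to $\Lambda_A$ is zero or lies in some $\bZ\chi_F$. If it is zero, then $R=R_0$. Otherwise take $N=1$.
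\end{proof}

\section{The sign of a Weil class}\label{weil}
Let $Y$ be an abelian variety of dimension $2n$ over $\Fbar$. Let $F$ be an imaginary quadratic field inside a CM algebra of degree $4n$ in $\End^0(Y)$. In each cohomology theory, after extension of scalars, $H^1(Y)$ is the sum of two $F$-eigenspaces $U,U'$ of dimension $2n$. The space of \emph{Weil classes} is
\[
W=\det U\oplus\det U'\subset H^{2n}(Y).
\]
The two lines are isotropic and dual to each other under the cup product.

A \emph{Weil cycle} is a $\bQ$-cycle whose crystalline class and $\ell$-adic classes, for all $\ell\ne p$, lie in $W$. Choose a nonzero $u\in F\cap\End(Y)$ such that $u/\bar u$ is not a root of unity. The numbers $u^i\bar u^{2n-i}$ are distinct, so the projector onto $W$ is a rational polynomial in $u^*$, the same in every theory. Thus $W$ is defined before extending scalars, and every cycle of codimension $n$ projects to a Weil cycle.

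\begin{thm}\label{sign}
Every Weil cycle $w$ on $Y$ satisfies $(-1)^nw^2\ge0$.
\end{thm}

We need two standard results and a remark on slopes.

\smallskip
\emph{CM lifting} (\cite[Th\'eor\`eme 2]{Tat71}; see also \cite{CCO}). After an $F$-linear isogeny, $Y$ with its $F$-action is the geometric special fiber of an abelian scheme $\cY$ with $F\subset\End^0(\cY)$, over the integers of a finite extension $K/\bQ_p$.

\smallskip
\emph{Crystalline comparison} (\cite{Fal,Tsu}). Let $D$ be the rational crystalline $H^{2n}$ of the special fiber of $\cY$, with the Hodge filtration on $D_K=H^{2n}_{\mathrm{dR}}(\cY_K)$. Then
\[
H^{2n}(\cY_{\overline K},\bQ_p(n))\cong\Fil^n(B_{\mathrm{cris}}\otimes D)^{\varphi=p^n},
\]
functorially and compatibly with the Poincar\'e pairings.

\begin{lem}\label{split}
Suppose that $p$ splits in $F$ and that some Weil cycle has $w^2\ne0$. Then the two isogeny factors of $Y[p^\infty]$ defined by $F\otimes\bQ_p=\bQ_p\times\bQ_p$ both have dimension $n$.
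\end{lem}

\begin{proof}
The crystalline $W$ is the sum of the determinants of the two Dieudonn\'e modules. Its slopes are therefore the two dimensions, whose sum is $2n$. The class of $w$ is nonzero and satisfies $\varphi w=p^nw$, so one slope is $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
Assume that $w^2\ne0$. Choose a lift $\cY$, with $K$ so large that $w$ is defined over its residue field, and embed $K$ in $\bC$. Let $a\ge b$ be the multiplicities of the two embeddings of $F$ in $\Lie\cY_\bC$, so that $a+b=2n$. The Weil classes $W_\bQ\subset H^{2n}(\cY(\bC),\bQ)$ have Hodge types $(a,b)$ and $(b,a)$. We use induction on the even number $a-b$.

\emph{The case $a=b$.} In suitable linear coordinates, $W_\bQ\otimes\bC$ is spanned by
\[
\omega=dz_1\cdots dz_n\,d\bar z_{n+1}\cdots d\bar z_{2n}
\]
and $\bar\omega$. We have $\omega^2=0$ and $(-1)^n\int\omega\bar\omega>0$. So the cup product on $W_\bQ$ is a definite binary quadratic form of sign $(-1)^n$.

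This form represents $w^2$ over $\bQ_\ell$ for every $\ell\ne p$, by the $\ell$-adic class of $w$. It also represents $w^2$ over $\bQ_p$. Indeed, the crystalline class of $w$ satisfies $\varphi w=p^nw$, and it lies in $\Fil^n$ because all Weil classes have type $(n,n)$. By the comparison theorem, it comes from an element of $W_\bQ\otimes\bQ_p$ with the same square.

By Hilbert reciprocity, a binary form that represents a nonzero rational number at all finite places represents it over $\bR$ \cite[IV, \S3.2]{Ser}. Hence $(-1)^nw^2>0$.

\emph{The case $a>b$.} If $p$ split in $F$, the dimensions in Lemma \ref{split} would be $a$ and $b$. So $p$ does not split. After enlarging $K$, take an elliptic curve with CM by $F$ and good reduction, with $F$ acting on its Lie algebra through the embedding of multiplicity $b$. Its reduction $S$ is supersingular, by Deuring's criterion.

Divisors span $H^2(S\times S)$, so $S\times S$ has a Weil cycle $\delta$ with $\delta^2\ne0$. Its class lies in $H^1(S)\otimes H^1(S)$, so it is orthogonal to the ample divisor $S\times0+0\times S$. The Hodge index theorem gives $\delta^2<0$.

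Now $Y\times S\times S$ has dimension $2n+2$ and has a lift with multiplicities $(a,b+2)$. Project $w\times\delta$ to a Weil cycle $w'$ on it. Write $w=w_1+w_2$ and $\delta=\delta_1+\delta_2$ along the two isotropic lines. Then $w'=w_1\otimes\delta_1+w_2\otimes\delta_2$, so
\[
(w')^2=2(w_1w_2)(\delta_1\delta_2)=\tfrac12\,w^2\,\delta^2.
\]
By induction $(-1)^{n+1}(w')^2>0$. Therefore $(-1)^nw^2>0$.
\end{proof}

We return to $X=A\times E$. In the next statement, $A$ need not be simple.

\begin{prop}\label{quadratic}
Let $F\subset B_A$ be an imaginary quadratic field. Assume one of the following:
\begin{itemize}
\item $R\cap\Lambda_A=0$;
\item $g$ is odd, and $B_E\cong F$ if $F$ embeds in $\End^0(E)$.
\end{itemize}
Then $c>0$ on $R\cap(\bZ\chi_F+\bZ\chi_E)$.
\end{prop}

\begin{proof}
Let $\chi=r\chi_F+s\chi_E$ be a nonzero element of $R$. Suppose first that $B_E\cong F$ or $rs=0$. Put $Y=A^{|r|}\times E^{|s|}$. Its dimension is an even number $2n$, because $\chi\in R$.

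Let $F$ (or $B_E$, if $r=0$) act diagonally on $Y$. Conjugating the action on the factors where necessary, we arrange that $U$ has a basis $u_1,\dots,u_{2n}$ of copies of vectors $e_\sigma$ whose weights add up to $\chi$. Let $x$ be the tensor product of these $e_\sigma$. Consider the map $Y\to X^{2n}$ whose $i$th component is the projection to the factor carrying $u_i$. Pulling back $x+\bar x$ gives
\[
w=u_1\cdots u_{2n}+c(\chi)\,ju_1\cdots ju_{2n}\in W.
\]
This is a real linear combination of algebraic classes, hence, after projection, of Weil cycles. The product polarization of $Y$ is $L_Y=\sum u_i\wedge ju_i$, so
\[
(-1)^nw^2=2c(\chi)\,L_Y^{2n}/(2n)!.
\]
The inequality of Theorem \ref{sign} extends to real combinations, and it gives $c(\chi)>0$.

It remains to exclude the case where $B_E\not\cong F$ and $rs\ne0$. Here some Galois element fixes $\chi_F$ and negates $\chi_E$, so $2r\chi_F$ and $2s\chi_E$ lie in $R$. Thus $E$ is supersingular, and we are under the second assumption. So $F$ does not embed in $\End^0(E)$, which means that $p$ splits in $F$. By the first part, $A^{2|r|}$ has a Weil cycle with nonzero square. Lemma \ref{split} then says that the two factors of $A[p^\infty]$ have dimension $g/2$. This is impossible, since $g$ is odd.
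\end{proof}

\begin{cor}\label{finite}
If $A$ is simple over $\Fbar$ and satisfies \textup{(a)}, \textup{(b)} or \textup{(c)}, then $A\times E$ is positive.
\end{cor}

\begin{proof}
If $g$ is odd, $B_A$ contains at most one imaginary quadratic field $F$, and we choose $B_E\cong F$ when possible. Let $\chi\in R$. Lemma \ref{character}(3), Lemma \ref{relations} and Proposition \ref{quadratic} give $c(\chi)^N>0$ for some odd $N$. So $c(\chi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, and of Theorem \ref{main} for finite $k$]
For Theorem \ref{general}, specialize $E$ to $\Fbar$ if necessary, and apply Corollary \ref{finite} and Lemma \ref{positive}. With Lemma \ref{abc}, the same argument gives Theorem \ref{main} when $A$ is absolutely simple.

Over any field, the geometric simple factors of a simple abelian variety are Galois conjugate up to isogeny. So if $A$ has prime dimension and is not absolutely simple, these factors are elliptic curves. Then Corollary \ref{elliptic} applies.
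\end{proof}

\begin{rem}
For $Y=A\times A$, with $g$ odd and $F$ acting diagonally, Theorem \ref{sign} needs neither a lift nor the comparison theorem. One can imitate the classical argument for supersingular elliptic curves. As a correspondence, a Weil cycle $w$ with $w^2\ne0$ exchanges the two $F$-eigenlines of $M=\bigwedge_F^gH^1(A)$, and its square acts on $M$ as $w^2/2$. So the quaternion algebra $(F,w^2/2)$ acts on the plane $M$ in each cohomology theory. It is therefore split at all $\ell\ne p$. It is not split at $p$, since no isocrystal of rank one has slope $g/2$. By reciprocity it is definite, so $w^2<0$.
\end{rem}

\section{Arbitrary base fields}\label{fields}
To finish the proofs of Theorem \ref{main} and Corollary \ref{homnum}, we show that $X=A\times E$ is positive. Extending an algebraically closed field does not change the cycle classes, so we may assume that $k$ is finitely generated over $\bF_p$.

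Write $V=V_A\oplus V_E$. Let $G\subset\Sp(V)$ be the subgroup fixing every $T^n(X)$ pointwise. It contains $-1$ and commutes with $\End^0(X)$. Let $G^\circ$ be its identity component and $G'$ the derived group of $G^\circ$.

By the theorem of Zarhin and Mori (\cite[XII]{MB}, \cite{Zar}), each open subgroup of the Galois group of $k$ acts semisimply on $V$, with commutant $\End^0(X)\otimes\bC$. Since finitely many tensors define $G$, some open subgroup acts through $\bC^\times G^\circ$. Hence \emph{$G^\circ$ is reductive, with commutant $\End^0(X)\otimes\bC$}.

\subsection*{The almost ordinary case}
Let $A_0$ be the given specialization. It is positive by Lemma \ref{abc} and Corollary \ref{finite}, so $A$ is positive. Choose a discrete (or trivial) valuation of $k$ centered at this specialization. If $E$ has potentially good reduction there, then $X$ specializes in two steps to some $A_0\times E_0$ over $\Fbar$, and Corollary \ref{finite} applies.

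Otherwise $E$ is potentially a Tate curve. Inertia then gives an element of $G^\circ$ that is trivial on $V_A$ and nontrivially unipotent on $V_E$. The kernel of $G^\circ\to\Sp(V_A)$ is reductive, so it is all of $\SL(V_E)$.

The invariants of $\SL(V_E)$ in $V_E^{\otimes s}$ are spanned by the permutations of tensor powers of $\theta_E$. Their $\bQ$-span is positive definite, since it is fixed by the map $j$ attached to any symplectic basis. Choose an orthogonal basis $(y_i)$ of this span. An algebraic tensor in $V_A^{\otimes r}\otimes V_E^{\otimes s}$ has the form $\sum x_i\otimes y_i$, and $x_i\in T^r(A)$ by contraction. Up to permutations, $T^n(X)$ is an orthogonal sum of spaces of such tensors. So $X$ is positive.

\subsection*{The case of prime dimension}
Let $X_0=A_0\times E_0$ be any specialization to $\Fbar$. We are done if $A_0$ is simple or isogenous to a product of elliptic curves. This is so if $g=2$, or if $A$ is not absolutely simple. It is also so if $g$ is odd and $\End^0(A)$ contains a field of degree divisible by $g$. Indeed, that field acts on each isotypic factor of $A_0$, so there is only one such factor.

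We may thus assume that $g$ is odd and that $\End^0(A)$ is a division algebra whose subfields have degree at most $2$. Then either its center is $\bQ$, or it is a quadratic field $F$. Such an $F$ is imaginary, since otherwise its eigenspaces in $V_A$ would be symplectic of odd dimension.

Apply Section \ref{weights} to $X_0$, with the specialization of a product polarization. In the second case, take $B_{A_0}\supset F$ and choose $B_{E_0}$ as in Proposition \ref{quadratic}. Rescaling the $e_\sigma$ by a character $\Lambda\to\bR_{>0}$ multiplies $c$ by the square of that character. So we may assume that $c$ takes values in $\{\pm1\}$. Extend $c$ to a unitary character of $\Lambda$. In the second case, Proposition \ref{quadratic} lets us do so with
\begin{equation}\label{det}
c(\chi_F)=c(\chi_{E_0})=1.
\end{equation}

Define $C\in\Sp(V)$ by $Ce_\sigma=c(\sigma)e_\sigma$. It commutes with $j$. By Lemma \ref{character}, $C$ is scalar on each eigenspace of $\pi$, and both $jC$ and $C^2$ fix $T^n(X_0)\supset T^n(X)$. \emph{It suffices to show that $C\in G$}, for then $\langle x,x\rangle=\langle x,jx\rangle>0$ for all nonzero $x\in T^n(X)$.

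The next lemma is modeled on the relation between polarizations and Cartan involutions \cite[\S4]{DM}.

\begin{lem}\label{inner}
There is a maximal torus $H\subset G^\circ$ such that $C$ is scalar on each weight space of $H$. Moreover, there is $t\in H\cap G'$ such that $z=t^{-1}C$ centralizes $G^\circ$.
\end{lem}

\begin{proof}
Write $y^*$ for the adjoint of $y$ under the positive definite hermitian form $\psi(u,jv)$. For $y\in\Lie\Sp(V)$ we have $jyj^{-1}=-y^*$. Since $jC$ normalizes $G$, the map $y\mapsto y^\sharp=Cy^*C^{-1}$ preserves $\mathfrak g=\Lie G$.

After enlarging $q$, the unitary operator $\pi/\sqrt q$ lies in $G^\circ$. On its centralizer $\mathfrak m$ in $\mathfrak g$ we have $y^\sharp=y^*$, so $\mathfrak m$ is stable under adjoints. A maximal commutative space of self-adjoint elements of $\mathfrak m$ therefore spans a Cartan subalgebra of $\mathfrak m$. This is the Lie algebra of a maximal torus $H$ of $G^\circ$ containing $\pi/\sqrt q$. The weight spaces $V_\mu$ of $H$ are orthogonal. Each lies in an eigenspace of $\pi$, so $C$ acts on it by a scalar $c_\mu$ with $|c_\mu|=1$.

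Let $y$ be a root vector for a root $\gamma$. Then $y^\sharp$ is a root vector for $-\gamma$. By the representation theory of $\mathfrak{sl}_2$, all eigenvalues of $y^\sharp y$ lie on a single ray $\kappa\bR_{\ge0}$, with $|\kappa|=1$. On $V_\mu$ we have
\[
y^\sharp y=(c_\mu/c_{\mu+\gamma})\,y^*y.
\]
So $c_\mu/c_{\mu+\gamma}=\kappa$ whenever $yV_\mu\ne0$, and hence $CyC^{-1}=\kappa^{-1}y$. Thus $C$ induces an automorphism of $\mathfrak g$ that is trivial on $\Lie H$. Choose $t\in H\cap G'$ acting on the simple root spaces as $C$ does.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We must show that $z\in G$. We know that $z^2=t^{-2}C^2\in G$. Both $z$ and the center $Z$ of $G^\circ$ commute with $G^\circ$ and with $\End^0(X)$. So they lie in the center of
\[
\End^0(X)\otimes\bC=(\End^0(A)\times\End^0(E))\otimes\bC.
\]

\emph{Suppose that $\End^0(A)$ has center $\bQ$.} Then $z$ and $Z$ act on $V_A$ by signs. If $\End^0(E)$ is a quadratic field, the image of $G^\circ$ in $\SL(V_E)$ is a maximal torus, and it contains $z|_{V_E}$. The identity component of $Z$ maps onto this torus and is trivial on $V_A$. So $z\in\pm Z\subset G$.

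Otherwise $z$ and $Z$ act by signs on $V_E$ too. If some element of $Z$ has opposite signs on $V_A$ and $V_E$, then $G$ contains all four pairs of signs, and so contains $z$. If not, $G^\circ$ is semisimple and has the same central character on $V_A$ and $V_E$. The minimal dominant weight with that central character then occurs in both \cite[VIII, \S7]{Bou}. Since $z$ is scalar on each weight space, $z=\pm1\in G$.

\emph{Suppose that $\End^0(A)=F$.} Then $V_A=U\oplus U^\vee$, where the $F$-eigenspace $U$ has dimension $g$, and $z$ is scalar on $U$. By \eqref{det}, $\det(z|_U)=1$ and $z=t^{-1}$ on $V_E$. So $z^g$ is trivial on $V_A$. If $G'$ acts trivially on $V_E$, then $z^g=1$.

Otherwise $G^\circ$ has a normal subgroup mapping isomorphically onto $\SL(V_E)$, and $z$ acts on $V_E$ by a sign. The element $-1$ of this subgroup lies in $Z$. It acts on $U$ by a sign and with determinant one, hence trivially, as $g$ is odd. So $(1,-1)\in G$, and again $z^g\in G$. Since $z^2\in G$ and $g$ is odd, we conclude that $z\in G$.
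\end{proof}

\end{document}
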